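\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}

\title{Emission tomography with piecewise constant attenuation and source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
The \emph{identification problem} of single photon emission computed tomography asks whether the attenuated Radon transform determines both the source and the attenuation. In general it does not. For piecewise constant attenuation, Holman and Richardson proved uniqueness when the interfaces are real analytic and a non-cancellation condition holds. They left open what happens when this condition fails.

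We settle the problem for piecewise constant attenuation and source. Any two such pairs with the same nonzero data coincide. The interfaces are unknown and only piecewise $C^1$, and no condition is imposed on their shape or on the jumps. An arbitrarily small range of directions already determines the source, as well as the attenuation wherever the source is positive. We also obtain uniqueness for positron emission tomography without time-of-flight information.

\paragraph*{Keywords.} SPECT, identification problem, attenuated Radon transform, inverse problems

\paragraph*{AMS subject classifications.} 35R30, 44A12, 12H05, 92C55

\section{Introduction}
\label{sec:intro}

In single photon emission computed tomography (SPECT), a radioactive tracer is injected into the body and the photons it emits are counted outside, separately for each line of flight. Some photons are absorbed on their way, so the counts depend on the tissue as well as on the tracer. When the attenuation of the tissue is known, explicit inversion formulas give the tracer distribution \cite{ArbBukKaz98,Nov02}. In practice, the attenuation comes from an additional transmission scan. The \emph{identification problem} is to do without this scan.

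In a planar slice, the photon flux $u$ satisfies the transport equation
\begin{equation}
\label{eq:transport}
\theta\cdot\nabla u(z,\theta)+a(z)u(z,\theta)=f(z),\qquad z\in\R^2,\ \theta\in S^1,
\end{equation}
with no incoming radiation. The \emph{attenuation} $a$ and the \emph{source} $f$ are nonnegative, bounded and compactly supported. The flux leaving the body along the oriented line $L=z+\R\theta$ is the \emph{attenuated Radon transform}
\begin{equation}
\label{eq:atrt}
R_af(L)=\int_\R f(z+t\theta)\,e^{-Da(z+t\theta,\theta)}\,dt,\qquad
Da(z,\theta)=\int_0^\infty a(z+t\theta)\,dt.
\end{equation}
We write $R=R_0$ for the ordinary Radon transform. The task is to find $a$ and $f$ from $R_af$.

Radially symmetric pairs show that this is impossible in general, see Stefanov \cite{Ste14}, who also proved local uniqueness under a non-trapping condition. Hertle \cite{Her88} and Solmon \cite{Sol95} identified the constant in the exponential Radon transform of a non-radial source, and Bukhgeim \cite{Buk11} treated attenuations that are constant on a star-shaped region. Stability for parameters that are constant on each rod of a nuclear fuel assembly is studied in \cite{HeiEtAl26}.

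The closest earlier results are due to Holman and Richardson. In \cite{HolRic20} they proved uniqueness for $C^1$ sources and piecewise constant attenuations built from nested convex sets. In \cite{HolRic23} they treated piecewise constant $a$ and piecewise $C^2$ sources with real analytic interfaces (corners are allowed), assuming that the singularities of the data do not cancel. They also reported numerical examples that violate this assumption and in which piecewise constant parameters still appear to be recoverable, and noted that no theory explains this.

Our starting point is a restriction which Naetar and Scherzer \cite{NaeSch14} used in quantitative photoacoustic tomography. They removed an inherent non-uniqueness by taking \emph{all} unknown parameters to be piecewise constant. Their data are then governed by constant coefficient equations and by transmission conditions, and interfaces that are hidden in the data are uncovered by differentiation.

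For \eqref{eq:transport}, under the same restriction, we prove uniqueness with no non-degeneracy assumption: \emph{if $(a,f)$ and $(\tilde a,\tilde f)$ are piecewise constant and $R_af=R_{\tilde a}\tilde f\neq0$, then $a=\tilde a$ and $f=\tilde f$} (Proposition \ref{prop:full}). Radial pairs are included. Compared with \cite{HolRic23}, we need neither non-cancellation nor analyticity, and we can also treat limited-angle data (Proposition \ref{prop:limited}). Our class of sources is smaller, but for their class an unconditional result is false (Example \ref{ex:radial}). The result extends to the data $e^{-Ra}Rf$ of positron emission tomography (PET).

The proof has two steps. First, we write the data as a finite exponential sum in the points where the line crosses the interfaces. By differentiating with respect to the line, we show that equality of the data persists when both attenuations are multiplied by any real number $s$ (Proposition \ref{prop:scaling}). Second, we obtain the source from $s=0$ and the attenuation from the remaining values of $s$. In \cite{NaeSch14}, two derivatives and a non-degeneracy condition suffice to separate the interfaces. Here we use derivatives of all orders, and control them by combining Ax's method in functional transcendence \cite{Ax71,Ax72} with the converse of Abel's theorem \cite[Chapter 4]{PerPir15}.

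Section \ref{sec:illposed} describes the obstructions to uniqueness. Section \ref{sec:uniqueness} derives the results from a statement about exponential sums, which is proved in section \ref{sec:separation}. Two auxiliary lemmas are given in the appendices, after the conclusion.

\section{Ill-posedness of the identification problem with general sources}
\label{sec:illposed}

We begin with an explicit version of the known radial non-uniqueness \cite{Sol95,Ste14}. It shows that restricting the attenuation alone is not enough.

\begin{example}
\label{ex:radial}
Let $B$ be the unit disc, $a=1_B$, and let $f(z)=\varphi(|z|^2)$ vanish outside $B$. On a line at distance $p$ from the origin we have $R_af=G(p^2)$, where $G(r)=0$ for $r\geq1$ and
\begin{equation*}
G(r)=e^{-\sqrt{1-r}}\int_\R\varphi(r+t^2)\,e^t\,dt\qquad\text{for }0\leq r<1.
\end{equation*}
If $G$ is absolutely continuous, integration in polar coordinates shows that
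\begin{equation*}
\tilde f(z)=-\frac1\pi\int_\R G'(|z|^2+\tau^2)\,d\tau
\end{equation*}
satisfies $R\tilde f=R_af$. Thus $(a,f)$ and $(0,\tilde f)$ have the same data.

If $\varphi\geq0$ is smooth, vanishes for $r\geq\frac14$ and satisfies $\varphi'\leq-\varphi$, then $G'\leq0$, so both sources are smooth and nonnegative. If $f=1_B$, then $G(r)=1-e^{-2\sqrt{1-r}}$ and $0\leq\tilde f\leq1$. In this case three of the four functions are piecewise constant.
\end{example}

When all four are piecewise constant, one would like to read off the interfaces from the leading singularities of the data. However, a jump of $f$ can mask a jump of $a$.

\begin{example}
\label{ex:cancel}
Start from $a=f=1_B$ and change the values to $(a_1,f_1)$ in the concentric disc of radius $r<1$. Put $d=\sqrt{1-r^2}$. On a line that cuts a chord of small length $\ell$ from the inner disc, the data change by
\begin{equation*}
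e^{-d}\bigl((f_1-1)-(a_1-1)(1-e^{-d})\bigr)\,\ell+O(\ell^2).
\end{equation*}
For $a_1=2$ and $f_1=2-e^{-d}$, the leading term vanishes at every point of the inner circle and for both orientations.
\end{example}

We therefore work away from the singularities, on lines that cross all interfaces transversally.

\section{Identification of piecewise constant parameters}
\label{sec:uniqueness}

We call a bounded, compactly supported function $w\colon\R^2\to[0,\infty)$ \emph{piecewise constant} if there are compact sets $S_0\subset S$ such that
\begin{itemize}
\item[(1)] $w$ is locally constant on $\R^2\setminus S$,
\item[(2)] $S\setminus S_0$ is a one-dimensional embedded $C^1$ submanifold,
\item[(3)] $S_0$ has one-dimensional Hausdorff measure zero.
\end{itemize}
The set $S$ contains the interfaces, and $S_0$ accommodates corners, cusps and junctions. Each function has its own interfaces, and those of different functions may intersect in any way. Equality of parameters is understood almost everywhere.

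A line is \emph{regular} if, for each function under consideration, it misses $S_0$ and is nowhere tangent to $S\setminus S_0$. By (3) and Sard's theorem, almost every line of any given direction is regular. A regular line meets $S$ in finitely many points, near which $S$ is a $C^1$ arc. Nearby lines meet $S$ once on each of these arcs and nowhere else, and are again regular. By dominated convergence, $R_{sa}f$ is continuous on the set of regular lines for every $s\in\R$.

After a rotation, the lines near a regular line are given by $y=mx+q$, oriented by increasing $x$, and the arcs they meet are graphs $y=\phi_k(x)$. Let $U$ be an open disc in the $(m,q)$-plane. We say that $x_1,\ldots,x_N\in C^1(U)$ form a \emph{system of crossings} if their values are pairwise different at every point of $U$ and
\begin{equation*}
\phi_k(x_k)=mx_k+q,\qquad \phi_k'(x_k)\neq m
\end{equation*}
for some $C^1$ functions $\phi_k$. Differentiation gives
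\begin{equation}
\label{eq:burgers}
\partial_qx_k=\frac{1}{\phi_k'(x_k)-m}\neq0,\qquad \partial_mx_k=x_k\,\partial_qx_k .
\end{equation}
The arc length coordinates of the crossings are
\begin{equation*}
t=(t_1,\ldots,t_N),\qquad t_k=\rho\,x_k,\qquad \rho=\sqrt{1+m^2}.
\end{equation*}
Finally, let $\cE_N$ be the space of finite sums
\begin{equation}
\label{eq:expsum}
F(\tau)=\sum_jP_j(\tau)\,e^{\lambda_j(\tau)},\qquad \tau\in\R^N,
\end{equation}
with real affine functions $P_j$ and real linear forms $\lambda_j$.

Our main tool states that a relation of this form among the crossings cannot depend on the unit of length. Section \ref{sec:separation} is devoted to its proof.

\begin{proposition}
\label{prop:expsum}
Let $x_1,\ldots,x_N$ be a system of crossings on $U$ and let $F\in\cE_N$. If $F(t)=0$ on $U$, then $F(st)=0$ on $U$ for every $s\in\R$.
\end{proposition}

In the next Proposition, we use this to turn one set of data into a one-parameter family. Such families are usually obtained by measuring at several energies, cf.\ \cite{BraEtAl19}.

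\begin{proposition}
\label{prop:scaling}
Let $a,f,\tilde a,\tilde f$ be piecewise constant, and let $R_af=R_{\tilde a}\tilde f$ almost everywhere in an open set $\mathcal O$ of oriented lines. Then
\begin{equation}
\label{eq:scaling}
R_{sa}f(L)=R_{s\tilde a}\tilde f(L)\qquad\text{for all regular $L\in\mathcal O$ and all $s\in\R$.}
\end{equation}
\end{proposition}

\begin{proof}
By continuity, the data agree on all regular lines in $\mathcal O$. Fix one of them and consider the crossings of nearby lines with the interfaces of all four functions. Every disc of such lines contains a disc $U$ on which any two crossings are either identical or nowhere equal. By continuity, it suffices to prove \eqref{eq:scaling} on these discs.

Deleting repetitions, we get a system of crossings $x_1<\dots<x_N$ on $U$. Between $x_j$ and $x_{j+1}$, the parameters have values $a_j,f_j$ that do not depend on the line in $U$. They vanish before $x_1$ and after $x_N$. We solve \eqref{eq:transport} on each segment and use the continuity of $u$ at the crossings. This gives $R_af=\Phi(t)$, where
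\begin{equation}
\label{eq:Phi}
\Phi(\tau)=\sum_{j=1}^{N-1}f_j\left(\int_0^{\tau_{j+1}-\tau_j}e^{-a_jr}\,dr\right)
\exp\Bigl(-\sum_{i=j+1}^{N-1}a_i(\tau_{i+1}-\tau_i)\Bigr).
\end{equation}
We have $\Phi\in\cE_N$, and the substitution $r\mapsto sr$ shows that $\Phi(st)=s\,R_{sa}f$. Define $\tilde\Phi$ in the same way for $(\tilde a,\tilde f)$. Proposition \ref{prop:expsum}, applied to $\Phi-\tilde\Phi$, gives \eqref{eq:scaling} for $s\neq0$. The case $s=0$ follows by taking the limit.
\end{proof}

We can now recover the parameters one after the other. For the source, any open set of directions is enough.

\begin{proposition}
\label{prop:limited}
Let $a,f,\tilde a,\tilde f$ be piecewise constant and let $\Theta\subset S^1$ be open and nonempty. Suppose that $R_af=R_{\tilde a}\tilde f$ for almost every line with direction in $\Theta$. Then $f=\tilde f$ in $\R^2$, and $a=\tilde a$ in $\{f>0\}$.
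\end{proposition}

\begin{proof}
Taking $s=0$ in \eqref{eq:scaling}, we get $R(f-\tilde f)=0$ on all regular lines with direction in $\Theta$. By the Fourier slice theorem, the Fourier transform of $f-\tilde f$ vanishes on an open cone. It is analytic, so $f=\tilde f$.

Let $A$ be the open set of points where $f>0$ and which lie on none of the interfaces. Let $L=z+\R\theta$ be regular with $\theta\in\Theta$, and put
\begin{equation*}
d\nu=f(z+r\theta)\,dr,\qquad h(r)=Da(z+r\theta,\theta),\qquad \tilde h(r)=D\tilde a(z+r\theta,\theta).
\end{equation*}
By \eqref{eq:scaling}, $\int e^{-sh}\,d\nu=\int e^{-s\tilde h}\,d\nu$ for all $s$. Hence the bounded functions $h$ and $\tilde h$ have the same moments, and thus the same distribution, with respect to $\nu$. Both functions are continuous and nonincreasing.

Suppose that $h(r_0)>c>\tilde h(r_0)$ at a point with $z+r_0\theta\in A$. For small $\epsilon>0$, the set $\{h>c\}$ contains $(-\infty,r_0+\epsilon)$, whereas $\{\tilde h>c\}\subset(-\infty,r_0)$. So $\nu\{h>c\}>\nu\{\tilde h>c\}$, which is a contradiction. By symmetry,
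\begin{equation}
\label{eq:beam}
Da(\cdot,\theta)=D\tilde a(\cdot,\theta)\qquad\text{on }L\cap A.
\end{equation}
Differentiating along $L$ gives $a=\tilde a$ on $L\cap A$. Almost every line of direction $\theta$ is regular, so the claim follows.
\end{proof}

If the tracer is present throughout the body, Proposition \ref{prop:limited} determines both parameters there. With all directions, we also obtain the attenuation where there is no tracer.

\begin{proposition}
\label{prop:full}
Let $a,f,\tilde a,\tilde f$ be piecewise constant with $f\neq0$. Suppose that one of the identities
\begin{equation*}
R_af=R_{\tilde a}\tilde f\quad\text{(SPECT)},\qquad\qquad e^{-Ra}Rf=e^{-R\tilde a}R\tilde f\quad\text{(PET)}
\end{equation*}
holds for almost every oriented line. Then $f=\tilde f$ and $a=\tilde a$ in $\R^2$.
\end{proposition}

\begin{proof}
Let $b=a-\tilde a$, and choose an open disc $V$ that meets no interface and on which $f>0$. Then $b$ equals a constant $\beta$ on $V$. We first show that $f=\tilde f$ and
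\begin{equation}
\label{eq:interior}
Rb(L)=0\qquad\text{for every regular line $L$ meeting $V$.}
\end{equation}
For SPECT, we apply Proposition \ref{prop:limited} and add \eqref{eq:beam} for the two orientations of $L$. For PET, note that $Ra$ and $Rf$ are linear forms in $t$. So the data again have the form $\Phi(t)$ with $\Phi\in\cE_N$, and now $\Phi(st)=s\,e^{-sRa}Rf$. The proof of Proposition \ref{prop:scaling} gives $e^{-sRa}Rf=e^{-sR\tilde a}R\tilde f$ on all regular lines. From $s=0$ we get $f=\tilde f$. Then $s=1$ gives \eqref{eq:interior}, since $Rf>0$ on lines meeting $V$.

The rest is a known unique continuation argument (cf.\ \cite{IlmMon20}). The potential
\begin{equation*}
w(z,h)=\int_{\R^2}\frac{b(z')\,dz'}{(|z-z'|^2+h^2)^{1/2}},\qquad (z,h)\in\R^2\times\R,
\end{equation*}
is bounded, continuous and even in $h$, and $\Delta w=-4\pi\,b\otimes\delta_0$. In polar coordinates,
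\begin{equation*}
w(z,0)=\frac12\int_{S^1}Rb(z+\R\theta)\,d\theta.
\end{equation*}
By \eqref{eq:interior}, this vanishes for almost all, and hence all, $z\in V$. The function $w+2\pi\beta|h|$ is therefore harmonic in $V\times\R$ with zero Cauchy data on $V\times\{0\}$, so it vanishes in $V\times\R$. Since $w$ is bounded, $\beta=0$. By analyticity, $w=0$ in both half spaces, and so $b=0$.
\end{proof}

The assumption $f\neq0$ is necessary, since otherwise the data vanish for every $a$.

\section{Separation of the interface contributions}
\label{sec:separation}

In this section, we prove Proposition \ref{prop:expsum}. The difficulty is that the interfaces are arbitrary, so the exponentials in \eqref{eq:expsum} could conceivably be compensated by suitably chosen transcendental curves. We exclude this in three steps:
\begin{itemize}
\item[(1)] Interfaces that take part in a minimal relation are analytic and solve a finite system of differential equations (Appendix \ref{sec:regularity}).
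\item[(2)] Non-algebraic interfaces are algebraically independent of each other once the line is given (Lemma \ref{lem:regular}).
\item[(3)] The symmetry $\rho\mapsto-\rho$ then rules out the exponentials (Lemma \ref{lem:exp}).
\end{itemize}

\subsection{The differential field of the crossings}
\label{sub:field}

In sections \ref{sub:field}--\ref{sub:exp}, $x_1,\ldots,x_N$ is a real analytic system of crossings on a disc. We denote by $\cF$ the field generated over $\C$ by $m,q,\rho$, the $x_k$ and all their partial derivatives. We assume that \emph{$\cF$ is finitely generated over $\C$}. It carries the commuting derivations $\partial_m,\partial_q$, and its constants (the elements annihilated by both) are the complex numbers.

We embed $\cF$ in a field $\cU$ with commuting derivations $\partial_m,\partial_q$ such that
\begin{itemize}
\item[(U1)] the field of constants of $\cU$ is $\C$,
\item[(U2)] every finite subset of $\cU$ lies in a subfield that is finitely generated over $\C$ and stable under $\partial_m,\partial_q$,
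\item[(U3)] if $\nabla_m,\nabla_q$ are commuting additive operators on a finite-dimensional $\cU$-vector space and satisfy the Leibniz rule for $\partial_m,\partial_q$, then the space has a basis annihilated by both.
\end{itemize}
Here we use the existence of Picard--Vessiot extensions \cite[Appendix D]{PutSin03}: an integrable linear system over a differential field with constants $\C$ has an invertible solution matrix in an extension which is generated by the entries of that matrix and has no new constants. We well-order the systems over $\cF$, adjoin solution matrices one after the other, and repeat this process countably often. Each step preserves (U1) and (U2), and the union satisfies (U3).

We put
\begin{equation*}
y_k=mx_k+q,\qquad X_k=\partial_m-x_k\partial_q,\qquad Y_k=(\partial_qx_k)^{-1}\partial_q,\qquad K_k=\ker X_k\subset\cU.
\end{equation*}
The derivation $X_k$ turns the line about its $k$-th crossing point, so the field $K_k$ plays the role of the functions on the $k$-th interface. By \eqref{eq:burgers}, it contains $x_k$ and $y_k$. Since $X_km=1$, the element $m$ is transcendental over $K_k$.

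The derivations $X_k,Y_k$ span the same $\cU$-vector space as $\partial_m,\partial_q$. Their commutator lies in this space and annihilates $m$ and $x_k$, so it is zero. Hence $Y_kK_k\subset K_k$.

\begin{lemma}
\label{lem:disjoint}
The field $K_k$ is linearly disjoint over $\C$ from $K_\infty:=\ker\partial_q$ and from each $K_l$ with $l\neq k$.
\end{lemma}

\begin{proof}
Let $K$ be one of these fields. For $K=K_\infty$ put $Z=X_k$, which acts on $K$ as $\partial_m$. For $K=K_l$ put $Z=((x_l-x_k)\partial_qx_l)^{-1}X_k$, which acts on $K$ as $Y_l$. In both cases $ZK_k=0$, $ZK\subset K$ and $K\cap\ker Z=\C$.

Suppose that some $\C$-linearly independent $\psi_i\in K_k$ are dependent over $K$. Take a shortest relation $\sum c_i\psi_i=0$, with $c_1=1$. Applying $Z$ gives a shorter one, so $Zc_i=0$ for all $i$. Thus all $c_i\in\C$, which is a contradiction.
\end{proof}

Let $T$ be the set of indices $k$ for which $x_k$ and $y_k$ are algebraically independent over $\C$. These are the interfaces that do not lie on an algebraic curve. The following Lemma is the classical converse of Abel's theorem \cite[Chapter 4]{PerPir15}. We adapt the moment argument of \cite{HenPas99,Woo84} to the field $\cU$.

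\begin{lemma}
\label{lem:abel}
If $h_k\in K_k$ and $\sum_{k\in T}h_k\,\partial_qx_k=0$, then $h_k=0$ for all $k\in T$.
\end{lemma}

\begin{proof}
Suppose that $J=\{k\in T: h_k\neq0\}$ has $r\geq1$ elements. Put $w_k=h_k\partial_qx_k$ and $\sigma_n=\sum_{k\in J}x_k^nw_k$. For $h\in K_k$, \eqref{eq:burgers} gives $\partial_m(h\,\partial_qx_k)=\partial_q(hx_k\,\partial_qx_k)$. Hence $\partial_m\sigma_n=\partial_q\sigma_{n+1}$ and
\begin{equation*}
\partial_q^n\sigma_n=\partial_m^n\sigma_0=0,
\end{equation*}
so $\sigma_n\in K_\infty[q]$ for all $n$.

Write $\prod_{k\in J}(\xi-x_k)=\xi^r+\sum_{j<r}e_j\xi^j$. Then $\sigma_{i+r}+\sum_{j<r}e_j\sigma_{i+j}=0$ for $0\leq i<r$. This linear system for the $e_j$ has determinant $\prod_kw_k\prod_{k<l}(x_k-x_l)^2\neq0$. So $e_j\in K_\infty(q)$, and for $k\in J$ the element $x_k$ is algebraic over $K_\infty(q)$. The same holds for $y_k$, because $m\in K_\infty$. Thus $x_k,y_k$ are algebraically dependent over $K_\infty$, and by Lemma \ref{lem:disjoint} also over $\C$. This contradicts $k\in T$.
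\end{proof}

\subsection{Independence of non-algebraic interfaces}
\label{sub:independence}

Following Ax \cite{Ax71}, we linearize algebraic relations by means of K\"ahler differentials. In characteristic zero, elements are algebraically independent over a subfield if and only if their differentials over that subfield are linearly independent \cite[Theorem 16.14]{Eis95}. In particular, $\Omega_{K/\C}$ embeds in $\Omega:=\Omega_{\cU/\C}$ for each field $\C\subset K\subset\cU$. We write $\cU\,dK$ for its $\cU$-span. Note that $d$ is the \emph{algebraic} differential, so a nonzero form may vanish on both $\partial_m$ and $\partial_q$. Let
\begin{equation*}
M=\{\omega\in\Omega:\ \omega(\partial_m)=\omega(\partial_q)=0\},\qquad M_k=M\cap\cU\,dK_k.
\end{equation*}
The projection $\Pi\omega=\omega-\omega(\partial_m)\,dm-\omega(\partial_q)\,dq$ maps $\Omega$ onto $M$. Since $x_k\,dm+dq=dy_k-m\,dx_k$, we have
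\begin{equation}
\label{eq:projection}
\Pi\,d\psi=d\psi-\partial_q\psi\,(dy_k-m\,dx_k)\in M_k\qquad\text{for }\psi\in K_k.
\end{equation}

For $\omega\in M$ and $X\in\cU\partial_m+\cU\partial_q$, put $\nabla_X\omega=i_X\,d\omega$. This is $\cU$-linear in $X$. By Cartan's formula, it equals the Lie derivative of $\omega$, which is given on $\Omega$ by
\begin{equation}
\label{eq:lie}
v\,d\psi\ \longmapsto\ (Xv)\,d\psi+v\,d(X\psi).
\end{equation}
Hence $\nabla_m:=\nabla_{\partial_m}$ and $\nabla_q:=\nabla_{\partial_q}$ preserve $M$, commute, and satisfy the Leibniz rule. They also preserve $M_k$, because $\nabla_{X_k}$ and $\nabla_{Y_k}$ do so by \eqref{eq:lie}.

We call $\omega\in M$ \emph{horizontal} if $\nabla_m\omega=\nabla_q\omega=0$. Then
\begin{equation}
\label{eq:horizontal}
\text{every horizontal $\omega\in M_k$ belongs to $\Omega_{K_k/\C}$.}
\end{equation}
Indeed, write $\omega=\sum v_i\,d\psi_i$ with $\psi_i\in K_k$ and $\cU$-linearly independent $d\psi_i$. Then $0=\nabla_{X_k}\omega=\sum(X_kv_i)\,d\psi_i$, so all $v_i\in K_k$.

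To prove independence, we show that a minimal dependence must come from a commutative algebraic group, a principle familiar from the group configuration theorems of model theory. Lemma \ref{lem:abel} then applies.

\begin{lemma}
\label{lem:direct}
The sum $\sum_{k\in T}M_k$ is direct.
\end{lemma}

\begin{proof}
Suppose not, and let $J\subset T$ be a minimal subset for which the sum is not direct. By Lemma \ref{lem:disjoint}, $K_k$ and $K_l$ are algebraically independent over $\C$ for $k\neq l$, so $M_k\cap M_l=0$. Hence $|J|\geq3$.

\emph{(1) There is a horizontal relation.} By (U2), the terms of a nontrivial relation all lie in $\cU\,dK$ for some finitely generated field $K$ that is stable under $\partial_m,\partial_q$. The space
\begin{equation*}
\Bigl\{(\omega_k)_{k\in J}:\ \omega_k\in M_k\cap\cU\,dK,\ \sum_{k\in J}\omega_k=0\Bigr\}
\end{equation*}
is then nonzero, finite-dimensional and stable under $\nabla_m,\nabla_q$. By (U3) and \eqref{eq:horizontal}, there are horizontal forms $\omega_k\in\Omega_{K_k/\C}$, not all zero, with $\sum_{k\in J}\omega_k=0$.

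\emph{(2) The forms $\omega_k$ are closed.} The form $d\omega_k$ lies in $\Lambda^2(\cU\,dK_k)$, and its contractions with $\partial_m$ and $\partial_q$ vanish. So $d\omega_k\in\Lambda^2M_k$. Moreover, $\sum_{k\in J}d\omega_k=0$.

Fix $k\in J$ and two different indices $i,j\in J\setminus\{k\}$. Let $\alpha,\beta$ be linear forms on $M_k$. By minimality of $J$, we can extend $\alpha$ to $M$ so that it vanishes on $M_l$ for all $l\in J\setminus\{k,i\}$. Likewise, we extend $\beta$ so that it vanishes on $M_l$ for all $l\in J\setminus\{k,j\}$. Then $\alpha\wedge\beta$ vanishes on $\Lambda^2M_l$ for every $l\in J\setminus\{k\}$, and therefore on $d\omega_k$. As $\alpha,\beta$ were arbitrary, $d\omega_k=0$.

\emph{(3) Passage to a group.} Choose finitely generated $\C$-algebras $A_k\subset K_k$ over which the $\omega_k$ are defined, and a finitely generated $\C$-algebra $A\subset\cU$ containing them. Inverting one element in each $A_k$ and then in $A$, we may assume that the corresponding irreducible affine varieties $V_k$ and $V$ are smooth. The inclusions give morphisms $\pi_k\colon V\to V_k$ with $\sum\pi_k^*\omega_k=0$. By Lemma \ref{lem:group} in Appendix \ref{sec:groups}, there are a commutative algebraic group $G$ and morphisms $g_k\colon V_k\to G$, not all constant, with $\sum g_k\circ\pi_k=0$.

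For every invariant 1-form $\zeta$ on $G$, we thus have $\sum g_k^*\zeta=0$ in $\Omega$. Evaluating on $\partial_q$ gives
\begin{equation*}
\sum_{k\in J}h_k\,\partial_qx_k=0,\qquad h_k=(g_k^*\zeta)(Y_k)\in K_k.
\end{equation*}
By Lemma \ref{lem:abel}, all $h_k=0$. So $g_k^*\zeta$ vanishes on $Y_k$, and like every element of $\Omega_{K_k/\C}$ it vanishes on $X_k$.

Let $\psi$ be a regular function on an affine open subset of $G$ that meets $g_k(V_k)$. Then $d\psi$ is a combination of invariant forms with regular coefficients. Hence $\psi\circ g_k\in K_k$ is annihilated by $X_k$ and $Y_k$, and it is constant by (U1). So every $g_k$ is constant, which is a contradiction.
\end{proof}

Let $\cK_0=\C(m,q)$, and let $\cK\subset\cU$ be the field generated by $\cK_0$ and the $K_k$ with $k\in T$. Recall that a field extension is \emph{regular} if it is linearly disjoint from the algebraic closure of the base field.

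\begin{lemma}
\label{lem:regular}
The fields $K_k(m)$, $k\in T$, are algebraically independent over $\cK_0$, and the extension $\cK/\cK_0$ is regular.
\end{lemma}

\begin{proof}
Each $K_k(m)$ contains $q=y_k-mx_k$. The map $\Pi$ identifies $\Omega_{\cU/\cK_0}=\Omega/(\cU\,dm+\cU\,dq)$ with $M$. By \eqref{eq:projection}, it sends differentials of elements of $K_k(m)$ into $M_k$. So the first claim follows from Lemma \ref{lem:direct}.

A compositum of algebraically independent regular extensions is regular \cite[Chapter VIII, \S4]{Lan02}. It remains to show that $K(m)/\cK_0$ is regular for each $k\in T$ and each finitely generated field $K$ with $\C(x_k,y_k)\subset K\subset K_k$. Let $V$ be an irreducible affine variety with function field $K$ on which $x_k,y_k$ are regular. Since $k\in T$, the map $(x_k,y_k)\colon V\to\C^2$ is dominant. Since $m$ is transcendental over $K$, the field $K(m)$ is the function field of
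\begin{equation*}
\{(v,m,q)\in V\times\C^2:\ y_k(v)=mx_k(v)+q\}\cong V\times\C.
\end{equation*}
The generic fibre of this variety over the $(m,q)$-plane is the preimage in $V$ of the generic line. Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83} states that, for a dominant morphism from an irreducible complex variety to the plane, this preimage is geometrically irreducible. In characteristic zero, this means that $K(m)/\cK_0$ is regular.
\end{proof}

\subsection{Exponentials of lengths}
\label{sub:exp}

The next Lemma shows that no nontrivial exponential from \eqref{eq:expsum} can be expressed rationally in terms of the interfaces and their derivatives. It depends on the Euclidean factor $\rho$. Without it the statement would be false, since $e^{x_k}=mx_k+q$ for the curve $y=e^x$.

\begin{lemma}
\label{lem:exp}
Let $\lambda=\sum_kc_kt_k$ with $c_k\in\R$. If some $E\in\cF\setminus\{0\}$ satisfies $\partial_mE=E\,\partial_m\lambda$ and $\partial_qE=E\,\partial_q\lambda$, then $\lambda=0$.
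\end{lemma}

\begin{proof}
For $\psi\in K_k$ we have $\partial_q\psi=Y_k\psi/(Y_ky_k-m)$ and $\partial_m\psi=x_k\partial_q\psi$. So $\cK$ is stable under both derivations, and hence so is its algebraic closure in $\cU$. If $k\notin T$, then $P(x_k,mx_k+q)=0$ for a nonzero complex polynomial $P$, so $x_k$ is algebraic over $\cK_0$. It follows that all elements of $\cF$ are algebraic over $\cK$.

Consider
\begin{equation}
\label{eq:axform}
\omega=\frac{dE}{E}-d\lambda .
\end{equation}
This form lies in $M$ by assumption. It is closed, hence horizontal. It also lies in $\cU\,d\cK$, so \eqref{eq:projection} gives $\omega=\Pi\omega\in\sum_{k\in T}M_k$. By Lemma \ref{lem:direct}, its components in the $M_k$ are horizontal. By \eqref{eq:horizontal}, we conclude that $\omega\in\Omega_{\cK/\C}$.

Let $\cL$ be a Galois closure of the finite extension $\cK(E,\rho,x_1,\ldots,x_N)$ of $\cK$. Then \eqref{eq:axform} holds in $\Omega_{\cL/\C}$, and every $\gamma\in\operatorname{Gal}(\cL/\cK)$ fixes $\omega$. Therefore
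\begin{equation*}
\frac{dv}{v}=dw,\qquad\text{where } v=\frac{\gamma E}{E},\quad w=\gamma\lambda-\lambda.
\end{equation*}
If $w\notin\C$, then $\C(v,w)$ has transcendence degree one, so it is the function field of a compact Riemann surface. At a pole of $w$, the form $dw$ has a pole of order at least two, while $dv/v$ has only simple poles. Hence $w\in\C$. Since $\gamma^n\lambda=\lambda+nw$ and $\gamma$ has finite order, $w=0$. This proves that $\lambda\in\cK$.

Next, we claim that $\rho\notin\cK(x_k)$ for every $k$. For $k\in T$ we have $\cK(x_k)=\cK$. Here the claim follows from Lemma \ref{lem:regular}, because $\rho$ has degree two over $\cK_0$. For $k\notin T$, the field $\cK_0(x_k)=\C(x_k,y_k)(m)$ is a rational function field in $m$, in which $1+m^2$ is not a square. By Lemma \ref{lem:regular}, $\cK$ is linearly disjoint over $\cK_0$ from the algebraic extension $\cK_0(x_k,\rho)$. So $\rho$ still has degree two over $\cK(x_k)$.

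Thus, for each $k$, some element of the Galois group fixes $x_k$ and sends $\rho$ to $-\rho$. Hence $\operatorname{Tr}_{\cL/\cK}(\rho x_k)=0$, and
\begin{equation*}
[\cL:\cK]\,\lambda=\operatorname{Tr}_{\cL/\cK}\lambda=\sum_kc_k\operatorname{Tr}_{\cL/\cK}(\rho x_k)=0.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:expsum}}

We return to a $C^1$ system of crossings. By continuity, it suffices to show that every disc in $U$ contains a subdisc on which the conclusion holds. Choose a subdisc for which the linear span $W\subset\R^N$ of the values of $t$ has the smallest possible dimension. The span is then $W$ for all smaller discs as well. We show that $F$ vanishes on $W$, which gives $F(st)=0$.

Some of the variables $\tau_k$ form a coordinate system on $W$, and in these coordinates $F|_W$ again has the form \eqref{eq:expsum}. After discarding the other crossings, we have to prove the following:
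\begin{quote}
If $t_1,\ldots,t_N$ are linearly independent over $\R$ on every subdisc, then no nonzero $F\in\cE_N$ satisfies $F(t)=0$ on a subdisc.
\end{quote}

Suppose that such an $F$ exists. Write $F=\sum_{j=0}^nP_je^{\lambda_j}$ with distinct $\lambda_j$ and nonzero $P_j$. Choose $F$ and the subdisc so that the weight $\sum_j(1+\deg P_j)$ is minimal. After multiplication by $e^{-\lambda_0}$, we may assume that $\lambda_0=0$. Then each partial derivative $\partial_kF$ has smaller weight than $F$.

We discard the crossings with $\partial_kF\equiv0$. At least one remains, since $F$ cannot be a nonzero constant. For the remaining ones, minimality shows that $(\partial_kF)(t)$ does not vanish identically on any subdisc. So we can pass to a disc on which none of these functions has a zero. By Lemma \ref{lem:regularity} in Appendix \ref{sec:regularity}, the assumptions of section \ref{sub:field} hold on this disc.

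Each $P_j(t)$ is a nonzero element of $\cF$. Otherwise, the linear part of $P_j$ evaluated at $t$ would be constant, and hence zero by Lemma \ref{lem:exp} with $E=1$. The independence of the $t_k$ would then give $P_j=0$.

So the analytic functions $e^{\lambda_j(t)}$ are linearly dependent over $\cF$. A shortest dependence has at least two terms. Dividing by one of them, with index $i$, we get
\begin{equation*}
1+\sum_jv_je^{\kappa_j}=0,\qquad v_j\in\cF\setminus\{0\},\quad \kappa_j=(\lambda_j-\lambda_i)(t)\neq0.
\end{equation*}
Applying $\partial\in\{\partial_m,\partial_q\}$ gives a shorter relation, so $\partial v_j+v_j\,\partial\kappa_j=0$ for each $j$. Lemma \ref{lem:exp} with $E=1/v_j$ now gives $\kappa_j=0$, which is a contradiction. \qed

\section{Conclusion}
\label{sec:conclusion}

Within the class of piecewise constant parameters, the identification problems of SPECT and PET have at most one solution whenever the source is nonzero. This holds for arbitrary piecewise $C^1$ interfaces, including radial configurations and those in which the leading singularities cancel. It supplies the uniqueness statement suggested by the experiments in \cite{HolRic23}, and Example \ref{ex:radial} shows that the restriction on the source cannot simply be dropped. The proof uses exact data and derivatives of arbitrarily high order. It gives neither a stability estimate nor an algorithm, and both remain to be found.

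\appendix

\section{Regularity of the interfaces in a relation}
\label{sec:regularity}

Here we show that an identity $F(t)=0$ forces the interfaces that occur in it to be analytic. The first part of the proof adapts the averaging argument commonly used to prove smoothness of solutions of functional equations (see, e.g., \cite{Jar05}).

\begin{lemma}
\label{lem:regularity}
Let $x_1,\ldots,x_N$ be a system of crossings on $U$, with $N\geq1$. Let $F\in\cE_N$ satisfy $F(t)=0$ on $U$, and suppose that none of the functions $F_k:=(\partial_kF)(t)$ has a zero. Then the $x_k$ are real analytic, and the field generated by $m,q,\rho$, the $x_k$ and all their partial derivatives is finitely generated over $\C$.
\end{lemma}

\begin{proof}
\emph{(1) Smoothness.} Differentiating $F(t)=0$ in $q$ and using \eqref{eq:burgers}, we get
\begin{equation}
\label{eq:firstder}
\frac{1}{\phi_1'(x_1)-m}=-\sum_{k=2}^N\frac{F_k}{F_1}\,\frac{1}{\phi_k'(x_k)-m}.
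\end{equation}
In particular, $N\geq2$. Suppose that each $\phi_k$ is $C^r$ on the open interval $x_k(U)$, for some $r\geq1$. Then $x_k$ and $F_k$ are $C^r$ on $U$.

Fix $(m_0,q_0)\in U$ and put $\xi_k=x_k(m_0,q_0)$. For $(\xi,m)$ near $(\xi_1,m_0)$, let $\ell(\xi,m)=(m,\phi_1(\xi)-m\xi)$ be the line of slope $m$ through $(\xi,\phi_1(\xi))$. Then $x_1(\ell(\xi,m))=\xi$. For $k\geq2$ and $\eta$ near $\xi_k$, we have $x_k(\ell(\xi,m))=\eta$ exactly when $m=\mu_k(\xi,\eta)$, where
\begin{equation*}
\mu_k(\xi,\eta)=\frac{\phi_k(\eta)-\phi_1(\xi)}{\eta-\xi},\qquad
\partial_\eta\mu_k=\frac{\phi_k'(\eta)-\mu_k}{\eta-\xi}\neq0.
\end{equation*}
Choose short intervals $I_k$ around $\xi_k$. Then choose a smooth function $\chi\geq0$, $\chi\neq0$, supported so close to $m_0$ that its support lies in each $\mu_k(\xi,I_k)$ for all $\xi$ near $\xi_1$.

We evaluate \eqref{eq:firstder} at $\ell(\xi,m)$, integrate against $\chi(m)\,dm$, and substitute $m=\mu_k(\xi,\eta)$ in the $k$-th term. The derivative $\phi_k'$ cancels, and with fixed signs $\epsilon_k=\pm1$ we obtain
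\begin{equation*}
\Psi(\phi_1'(\xi))=\sum_{k=2}^N\epsilon_k\int_{I_k}\chi(\mu_k)\,\frac{F_k}{F_1}\bigl(\ell(\xi,\mu_k)\bigr)\,\frac{d\eta}{\eta-\xi},
\qquad \Psi(p):=\int\frac{\chi(m)}{p-m}\,dm.
\end{equation*}
The sum is a $C^r$ function of $\xi$. Near $\phi_1'(\xi_1)$, the function $\Psi$ is smooth with $\Psi'<0$. Hence $\phi_1'$ is $C^r$ near $\xi_1$. The same argument applies to every index and every point of $U$. By induction, all $\phi_k$ and $x_k$ are smooth.

\emph{(2) Analyticity.} By \eqref{eq:burgers} and induction, for $i+j\geq1$,
\begin{equation}
\label{eq:highder}
\partial_m^i\partial_q^jx_k=x_k^i\,\partial_q^{i+j}x_k+\text{a polynomial in }x_k,\partial_qx_k,\ldots,\partial_q^{i+j-1}x_k.
\end{equation}
Let $\mathbf x$ be the vector of all $\partial_q^lx_k$ with $0\leq l<N$ and $1\leq k\leq N$. Applying $\partial_m^i\partial_q^{N-i}$ to $F(t)=0$ gives
\begin{equation*}
\sum_{k=1}^Nx_k^i\,\rho F_k\,\partial_q^Nx_k=Q_i,\qquad i=0,\ldots,N-1,
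\end{equation*}
where the $Q_i$ are polynomials in $m,\rho^{\pm1},\mathbf x$ and the exponentials $e^{\lambda_j(t)}$ occurring in $F$. The Vandermonde matrix $(x_k^i)$ is invertible. So each $\partial_q^Nx_k$ is a rational function of these quantities, with a denominator that does not vanish on $U$.

For fixed $m$, the vector $\mathbf x$ therefore solves an analytic system of ordinary differential equations in $q$, and is analytic in $q$. The inverse function of $q\mapsto x_k(m,q)$ is $x\mapsto\phi_k(x)-mx$, so $\phi_k$ is analytic on $x_k(U)$. By the implicit function theorem, $x_k$ is analytic on $U$.

\emph{(3) Finite generation.} The field generated over $\C$ by $m,q,\rho,\mathbf x$ and the $e^{\lambda_j(t)}$ contains all $\partial_q^Nx_k$. By \eqref{eq:highder}, it is stable under $\partial_m$ and $\partial_q$. So it contains the field in the statement, and a subextension of a finitely generated field extension is finitely generated.
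\end{proof}

\section{Closed forms and commutative algebraic groups}
\label{sec:groups}

We use two known facts about algebraic groups over $\C$.
\begin{itemize}
\item[(G1)] Every closed regular 1-form on a smooth irreducible affine variety $V$ equals $g^*\eta$, where $g$ is a morphism from $V$ to a connected commutative algebraic group and $\eta$ is an invariant 1-form on that group. This is provided by the generalized Albanese variety of Faltings and W\"ustholz \cite{FalWue84}.
\item[(G2)] Let $g$ be a morphism from an irreducible variety $V$ to a commutative algebraic group, with $0\in g(V)$. Then the subgroup $H$ generated by $g(V)$ is closed and connected. For some $n$ and some choice of signs, the map $V^n\to H$, $(v_i)\mapsto\sum\pm g(v_i)$, is surjective \cite[Proposition 2.2]{Bor91}.
\end{itemize}
The following consequence is in the spirit of \cite{Ax72}.

\begin{lemma}
\label{lem:group}
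Let $\pi_k\colon V\to V_k$ be finitely many morphisms of smooth irreducible affine varieties. Let $\omega_k$ be closed regular 1-forms on $V_k$, not all zero, with $\sum\pi_k^*\omega_k=0$. Then there are a connected commutative algebraic group $G$ and morphisms $g_k\colon V_k\to G$, not all constant, such that $\sum g_k\circ\pi_k=0$.
\end{lemma}

\begin{proof}
By (G1), $\omega_k=\hat g_k^*\eta_k$ for morphisms $\hat g_k\colon V_k\to G_k$ and invariant forms $\eta_k$. After translations, we may assume that $0$ lies in the image of
\begin{equation*}
\hat g=(\hat g_k\circ\pi_k)_k\colon V\to\hat G=\prod_kG_k.
\end{equation*}
The invariant form $\eta=\sum\eta_k$ on $\hat G$ satisfies $\hat g^*\eta=0$.

Let $H$ be the subgroup generated by $\hat g(V)$. The pullback of an invariant form under a sum of morphisms is the sum of the pullbacks. So $\eta|_H$ pulls back to zero under the surjection $V^n\to H$ from (G2). This surjection is a submersion at a generic point, and hence $\eta|_H=0$. Thus $\eta$ descends to an invariant form $\bar\eta$ on $G=\hat G/H$.

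Let $g_k$ be the composition of $\hat g_k$ with $G_k\to\hat G\to G$. Then $\sum g_k\circ\pi_k=0$, because $\hat g(V)\subset H$. Moreover, $g_k^*\bar\eta=\omega_k$, so the $g_k$ are not all constant.
\end{proof}

\end{document}
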